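\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\inv}{inv}

\title{Universally Defining Rings of $S$-Integers\\ in Infinite Extensions of Global Fields}
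\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a global field and $\ell$ a prime number. We show that a single universal formula defines the ring of $S$-integers in every algebraic extension of $K$ of degree prime to $\ell$, finite or infinite. When $K$ is a number field and $\ell=2$, four quantifiers suffice. We also prove that, over a number field, two quantifiers never suffice. In particular, the ring of integers of a maximal extension of $\Q$ of odd degree is universally definable with four quantifiers but not with two.

\medskip\noindent
2020 Mathematics Subject Classification: Primary 11U09; Secondary 11R52, 14G12.

\noindent
Keywords and Phrases: Diophantine set, infinite algebraic extension, Ch\^atelet surface, number of quantifiers.
\end{abstract}

\section{Introduction}

By a theorem of Koenigsmann \cite{Koe}, which builds on work of Poonen \cite{Poo}, the ring $\Z$ is defined in $\Q$ by a universal formula. Park \cite{Par} and Eisentr\"ager and Morrison \cite{E-M} carried this over to number fields and to function fields of odd characteristic. Daans \cite{Daa21} then proved that the ring of $S$-integers $\OO_S$ of any global field $K$ has a universal definition with $37$ quantifiers. The number was lowered to $10$ in \cite{Daa24} and to $7$ in \cite{Sun7}. The best bounds at present are those of Sun \cite{Sun3}: four quantifiers for number fields, and three for function fields and for $\Q$, the last case resting on a recent converse theorem for elliptic curves. The known lower bound is that one quantifier is not enough when $\OO_S$ is infinite \cite[Section 2]{Daa24}. Sun conjectures that three always suffice and that two never do \cite[Conjectures 1.1 and 1.2]{Sun3}.

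Each of these definitions is built for one global field. Here we construct definitions that remain correct when the field is enlarged, even by an infinite extension, and we prove a stronger lower bound for them. We first describe the mechanism over $\Q$.

Fix a quaternion algebra $A_0$ over $\Q$ ramified exactly at two primes $p_1,p_2$, and let $L$ be a number field of odd degree. Then $A_0\otimes L$ ramifies at an odd number of places above $p_1$. Suppose that
\[
A_0\otimes L\sim A_1\otimes A_2,
\]
where the quaternion algebra $A_1$ splits above $p_2$ and at the real places, and $A_2$ splits above $p_1$. By reciprocity, $A_1$ ramifies at a further place, and there $A_2$ ramifies too. Conversely, any finite place not above $p_1p_2$ can be made the only place where both ramify. So the existence of a pole of $x$ can be expressed by asking for such a factorisation in which every common ramified place is a pole of $x$. The only property of $L$ that has been used is the parity of its degree.

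An algebraic extension $L/K$ is said to have \emph{degree prime to $\ell$} if all its finite subextensions do. We write $\OO_{S,L}$ for the integral closure of $\OO_S$ in $L$.

\begin{thm*}
Let $K$ be a global field, $S$ a finite set of finite places of $K$, and $\ell$ a prime number.
\begin{enumerate}
\item[\textup{(a)}] There is a universal formula with constants from $K$ which defines $\OO_{S,L}$ in $L$ for every algebraic extension $L/K$ of degree prime to $\ell$. Its number of quantifiers depends only on $\ell$.
\item[\textup{(b)}] If $K$ is a number field and $\ell=2$, there is such a formula with four quantifiers.
\item[\textup{(c)}] If $K$ is a number field, there is no such formula with two quantifiers. In fact, if $M/K$ is a maximal extension of degree prime to $\ell$, then $\OO_{S,M}$ has no universal definition in $M$ with two quantifiers, even with constants from $M$.
\end{enumerate}
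\end{thm*}

For $L=K$, part (a) is the qualitative theorem of \cite{Daa21}, and part (b) is the four-quantifier bound of \cite{Sun3}. Thus the best bound known for an arbitrary number field holds, with one formula, in all its extensions of odd degree. Part (c) is the analogue for $M$ of Sun's second conjecture. Together, (b) and (c) show that for $\ell=2$ the least possible number of quantifiers is three or four. We do not decide between the two values, and both of Sun's conjectures about a fixed global field remain open.

Rings of integers of infinite extensions have been defined, with alternating quantifiers, by Videla \cite{Vid}, Fukuzaki \cite{Fuk} and Shlapentokh \cite{Shl}. We know of no earlier universal definition in an infinite extension of $\Q$. Some restriction on the field is necessary, since the algebraic extensions of $\Q$ whose ring of integers is universally definable form a meagre set \cite{EMSW}. Following Mazur, Rubin and Shlapentokh \cite{MRS}, call an algebraic extension of $\Q$ \emph{big} if the degree of some finite subextension is divisible by any given positive integer. A field that is not big has degree prime to some $\ell$ over a number field, which gives the following.

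\begin{cor*}
The ring of integers of an algebraic extension $L$ of $\Q$ is universally definable in $L$ whenever $L$ is not big. Four quantifiers suffice if the powers of $2$ dividing the degrees of the finite subextensions are bounded.
\end{cor*}

This applies, for instance, to all $\Z_p$-extensions of number fields and to the compositum of all quadratic fields.

Part (a) is proved in Section~\ref{s:general}. It combines the use of reciprocity in \cite{Koe,Daa21} with Dittmann's extension \cite{Dit} of Poonen's trace sets to algebras of prime degree. Part (b) is proved in Section~\ref{s:four}. Ch\^atelet surfaces were already used for pole detection in \cite{Sun3}, and the device of two Brauer classes with disjoint ramification goes back to Artin and Mumford \cite{AM}. Part (c) occupies Sections~\ref{s:ci} and~\ref{s:lower}. A formula with two quantifiers describes a family of curves, and we move a point lying above a suitable non-integer to a point lying above an integer. For this we use linkage of complete intersections, together with the finiteness of Picard groups in the manner of Rumely \cite{Rum}, Moret-Bailly \cite{MB} and Gabber, Liu and Lorenzini \cite{GLL}.

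\section{Logical preliminaries and notation}

Formulas are in the language of rings with constants. An \emph{$\exists_m$-formula} consists of $m$ existential quantifiers followed by a quantifier-free formula, and a \emph{$\forall_m$-formula} is the negation of one. A finite disjunction of $\exists_m$-formulas is equivalent to an $\exists_m$-formula. We allow rational functions in formulas, since denominators can be cleared without adding quantifiers.

A finite place $w$ is identified with its $\Z$-valuation. Its valuation ring and maximal ideal are $\OO_w$ and $\m_w$, taken in the field or in its completion according to context. We call $w$ a \emph{pole} of $x$ if $w(x)<0$. For $L/K$ finite, $\OO_{S,L}$ consists of the elements all of whose poles lie above $S$.

\begin{lem}\label{l:cover}
Suppose that for each finite place $v_0\notin S$ of $K$ there are an $\exists_m$-formula $\varphi$ over $K$ and a finite set of places $E\supseteq S$, with $v_0\notin E$, such that for every finite $L/K$ of degree prime to $\ell$:
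\begin{enumerate}
\item[\textup{(i)}] no element of $\OO_{S,L}$ satisfies $\varphi$ in $L$;
\item[\textup{(ii)}] every $x\in L$ with a pole not above $E$ satisfies $\varphi$ in $L$.
\end{enumerate}
Then one $\forall_m$-formula defines $\OO_{S,L}$ in every algebraic extension $L/K$ of degree prime to $\ell$.
\end{lem}

\begin{proof}
Choose one pair $(\varphi,E)$, and a further pair for each finite place in $E\setminus S$. The disjunction of these formulas defines $L\setminus\OO_{S,L}$ when $L/K$ is finite. An existential formula holds for $x$ in an arbitrary $L$ if and only if it holds in some finite subextension containing $x$. Hence the same disjunction works for infinite $L$.
\end{proof}

No formula can do this for all finite extensions of $K$. By the same argument it would then define an infinite set with infinite complement in an algebraic closure of $K$.

\section{Local and global fields}

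Let $F$ be a global field. Recall that a class in $\Br F$ is determined by its local invariants, that these are subject only to the condition that their sum is zero (and to the usual restrictions at archimedean places), and that index equals exponent. Under a finite extension, an invariant is multiplied by the local degree. For a central simple $F$-algebra $A$, let $\Ram A$ be the set of finite places where $A$ does not split, and put
\[
T(A)=\{\Trd z+\Trd z' \mid z,z'\in A,\ \Nrd z=\Nrd z'=1\}.
\]

\begin{thm}[{\cite[Proposition 2.9]{Dit}; see also \cite[Theorem 5.1]{Daa21}}]\label{t:dit}
If $A$ has prime degree and splits at all real places, then $T(A)=\bigcap_{w\in\Ram A}\OO_w$.
\end{thm}

Now let $F$ be a number field. For $a\in F$ with $1+4a\ne0$, put $N_a(s,t)=s^2+st-at^2$. For a place $w$ and $b\in F_w^\times$, let $\langle a,b\rangle_w\in\Z/2\Z$ be zero if $N_a$ represents $b$ over $F_w$, and one otherwise. This is the Hilbert symbol of $1+4a$ and $b$, written additively. It is additive in $b$, and $\sum_w\langle a,b\rangle_w=0$ for $b\in F^\times$.

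\begin{lem}\label{l:local}
Let $w$ be a finite place.
\begin{enumerate}
\item[\textup{(a)}] If $w(a)>0$, then $1+4a$ is a square in $F_w$.
\item[\textup{(b)}] If $w(a)=0$, then $\langle a,b\rangle_w=0$ for all $b\in1+\m_w$. If moreover $w(1+4a)=0$, this holds for all units $b$.
\item[\textup{(c)}] If $w(a)=0$ and $X^2-X-a$ is irreducible modulo $\m_w$, then $\langle a,b\rangle_w\equiv w(b)\bmod 2$.
\end{enumerate}
\end{lem}

\begin{proof}
Hensel's Lemma gives (a). Applied to $N_a(1,t)=1+t-at^2$, it also gives the first half of (b). The remaining statements describe the norms from an unramified quadratic algebra.
\end{proof}

\begin{thm}[{\cite[Theorem 8.11]{CSS}, \cite[Section 7.1]{Sko}}]\label{t:chatelet}
Let $F$ be a number field, $\Delta\in F$ a non-square and $P\in F[u]$ a separable polynomial of degree $4$. Let $Y$ be a smooth projective model of the surface $s^2-\Delta t^2=P(u)$. Then $Y(F)$ is dense in the Brauer--Manin set of $Y$. The group $\Br Y/\Br F$ is finite. If $P=P_1P_2$ with $P_1,P_2$ irreducible of degree $2$, it is generated by the quaternion class $(\Delta,P_1)$.
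\end{thm}

\section{Rings of $S$-integers}\label{s:general}

For a central simple algebra $A$ of prime degree over a global field, define
\[
J(A)=\{t\cdot\Nrd(zz'-z'z)\mid z,z'\in A,\ \text{with }t,\Nrd z,\Nrd z'\in T(A)\}.
\]

\begin{lem}\label{l:radical}
If $A$ splits at all real places and $\Ram A\ne\emptyset$, then $J(A)=\bigcap_{w\in\Ram A}\m_w$.
\end{lem}

\begin{proof}
For $w\in\Ram A$, the completion $A_w$ is a division algebra. Its maximal order consists of the elements with integral reduced norm, and its residue ring is commutative. So $J(A)\subseteq\m_w$ by Theorem~\ref{t:dit}.

Conversely, let $z$ be a unit of the maximal order whose residue generates the residue field, and let $z'$ be a uniformiser. Then $zz'-z'z=(z-z'zz'^{-1})z'$ is a uniformiser, so its reduced norm has value $1$. By weak approximation we can achieve this with $z,z'\in A$ at all $w\in\Ram A$ simultaneously. Theorem~\ref{t:dit} then gives the other inclusion.
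\end{proof}

\begin{thm}\label{t:general}
Let $K$ be a global field, $S$ a finite set of finite places and $\ell$ a prime. One universal formula, whose number of quantifiers depends only on $\ell$, defines $\OO_{S,L}$ in every algebraic extension $L/K$ of degree prime to $\ell$.
\end{thm}

\begin{proof}
The case of a number field with $\ell=2$ is Theorem~\ref{t:four} below. In all other cases, algebras of degree $\ell$ split at the real places, and we verify the hypothesis of Lemma~\ref{l:cover}.

Given $v_0\notin S$, choose distinct finite places $v_1,v_2\notin S\cup\{v_0\}$. Let $A_0$ be an algebra of degree $\ell$ over $K$ with invariants $1/\ell$ at $v_1$, $-1/\ell$ at $v_2$, and $0$ elsewhere. Choose $\pi_1,\pi_2\in K^\times$ such that $\pi_1$ has positive value at $v_1$ and is a unit at $v_0,v_2$, while $\pi_2$ has positive value on $S\cup\{v_2\}$ and is a unit at $v_0,v_1$. Let $E$ be the set of zeros and poles of $\pi_1$ and $\pi_2$.

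Let $\varphi(x)$ say that $x\neq0$ and that there are central simple algebras $A_1,A_2$ of degree $\ell$ with
\[
A_1\otimes A_2\cong M_\ell(A_0\otimes_KL),\quad \pi_2^{-1}\in T(A_1),\quad \pi_1^{-1}\in T(A_2),\quad x^{-1}\in J(A_1)+J(A_2).
\]
Here algebras are given by structure constants. Being central simple is a quantifier-free condition on these. The reduced characteristic polynomial of an element is the unique monic polynomial whose $\ell$-th power is the characteristic polynomial of left multiplication by it. So $\varphi$ is existential, with a number of quantifiers depending only on $\ell$.

Let $L/K$ be finite of degree prime to $\ell$, and suppose that $\varphi(x)$ holds in $L$. Then $A_1$ splits above $S\cup\{v_2\}$ and $A_2$ splits above $v_1$. The invariants of $A_1$ above $v_1$ are therefore those of $A_0\otimes L$, and their sum is $[L:K]/\ell\neq0$ in $\Q/\Z$. Hence $A_1$ ramifies at some $w$ not above $S\cup\{v_1,v_2\}$. There $A_0\otimes L$ splits, so $A_2$ ramifies. By Lemma~\ref{l:radical} we get $x^{-1}\in\m_w$, so $x\notin\OO_{S,L}$.

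Conversely, let $w_0$ be a pole of $x$ not above $E$. For $i=1,2$, let $A_i$ have the invariants of $A_0\otimes L$ above $v_i$, the invariant $(-1)^i[L:K]/\ell$ at $w_0$, and no others. These algebras have degree $\ell$ and satisfy the first three conditions. Since $\Ram A_1\cap\Ram A_2=\{w_0\}$, weak approximation gives $J(A_1)+J(A_2)=\m_{w_0}$, which contains $x^{-1}$.
\end{proof}

\section{Quantifier count and optimisation}\label{s:four}

For $\ell=2$ we can let $A_1$ and $A_2$ depend on just two parameters and share a quadratic subfield. All the conditions on them then reduce to one norm equation.

\begin{thm}\label{t:four}
Let $K$ be a number field and $S$ a finite set of finite places. One $\forall_4$-formula defines $\OO_{S,L}$ in every algebraic extension $L/K$ of odd degree.
\end{thm}

Again we use Lemma~\ref{l:cover}. Fix $v_0\notin S$. Choose distinct non-dyadic finite places $v_1,v_2\notin S\cup\{v_0\}$ such that $-1$ is a square modulo $v_2$. Then choose the following algebraic integers of $K$, in this order.
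\begin{itemize}
\item $a_0$ is totally positive, $v_0(a_0)>0$, and $X^2-X-a_0$ is irreducible modulo $v_1$ and modulo $v_2$.
\item $b_0$ is totally positive, $b_0\equiv1$ modulo $v_0$, $v_1(b_0)=v_2(b_0)=1$, and $\langle a_0,b_0\rangle_v=1$ exactly for $v\in\{v_1,v_2\}$.
\item $\theta$ has positive value on $S$ and at every zero of $b_0$ other than $v_1$. The element $1+4\theta/a_0$ is a non-square modulo $v_1$. Moreover $\theta$ is a unit at $v_0$, and $16\theta\equiv1$ modulo $v_0$ if $v_0$ is non-dyadic.
\item $\rho$ satisfies $v_1(\rho)>0$ and $v_2(\rho)=0$.
\end{itemize}
Only the existence of $b_0$ needs comment. An element with the prescribed symbols exists by \cite[Corollary 4.6]{Daa21}. Since $1+4a_0$ is a square at $v_0$ and at the real places, weak approximation lets us meet the other conditions by multiplying with a value of $N_{a_0}$. A further square factor makes the result integral.

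In terms of variables $x,r,u$, put
\begin{gather*}
a=a_0+b_0r^2,\qquad \Delta=1+4a,\qquad \Delta'=1+4\theta/a,\\
y=\rho+b_0x^2,\qquad z=yr/a^2,\qquad c=-(1+4a_0)b_0,\\
B=u^2-u-(a+\theta/a+4\theta)=(u-\tfrac12)^2-\tfrac14\Delta\Delta',\qquad G=1-\Delta z^2B.
\end{gather*}
Our formula is
\[
\varphi(x):\qquad \exists r,u,s,t\ \bigl(a\Delta BG\neq0\ \wedge\ N_a(s,t)=cBG\bigr).
\]

Let $L/K$ be finite of odd degree. For a place $w$ of $L$ write
\[
\alpha_w=\langle a,B\rangle_w,\qquad \beta_w=\langle a,G\rangle_w,\qquad q_w=\langle a,c\rangle_w .
\]
The quaternion algebras $(e,f)$ and $(e+fh^2,-ef)$ are isomorphic, so $q_w=\langle a_0,b_0\rangle_w$ for every $r$. Call $w$ \emph{odd} if it lies above $v_1$ or $v_2$ and has odd local degree. Then $q_w=1$ exactly for the odd places, and there is an odd number of them above each $v_i$. The norm equation is soluble over $L_w$ if and only if $\alpha_w+\beta_w=q_w$.

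\begin{lem}\label{l:sound}
No $x\in\OO_{S,L}$ satisfies $\varphi$ in $L$.
\end{lem}

\begin{proof}
Suppose we have a solution. We show that $\alpha_w=q_w$ above $v_1$ and that $\alpha_w=0$ elsewhere. Then $\sum_w\alpha_w=1$, contradicting reciprocity. At real places $\Delta>0$, so only finite places matter.

Let $w$ lie above $v_1$. We must show that $\beta_w=0$, and may assume that $\Delta$ is a non-square in $L_w$. Then $w(a)\le0$ and $w(\Delta')\ge0$. With $e=w(b_0)>0$ we have $w(y)\geq e$, $2w(r)\geq w(a)-e$ and $w(\Delta)\geq w(a)$. Hence $w(\Delta z)\geq(e-w(a))/2>0$. Now
\[
G=n+\tfrac14\Delta'(\Delta z)^2,\qquad\text{where } n=1-\Delta z^2(u-\tfrac12)^2 .
\]
The element $n$ is represented by $N_a$, and $w(n)\le0$ because $\Delta$ is a non-square and $w$ is non-dyadic. So $G/n\in1+\m_w$ is a square, and $\beta_w=0$.

Now let $w$ not lie above $v_1$, and suppose that $\alpha_w=1$. Then $\Delta$ is a non-square in $L_w$. So is $\Delta'$, since otherwise the second expression for $B$ shows that $B$ is a norm. By Lemma~\ref{l:local}(a), $w(a)\le0$ and $w(\theta/a)\le0$. As $\theta$ is integral, this forces
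\[
w(a)=w(\theta)=0.
\]
By the choice of $\theta$, the place $w$ does not lie above $S\cup\{v_2\}$, and $w(b_0)=0$. Thus $q_w=0$, and $r,y,z$ are integral at $w$. If $w(u)<0$, then $B\in u^2(1+\m_w)$ and $\alpha_w=0$ by Lemma~\ref{l:local}(b). So $u$ and $B$ are integral, and the same lemma gives $\Delta B\in\m_w$. Then $G\in1+\m_w$ and $\beta_w=0$. This contradicts $\alpha_w+\beta_w=q_w$.
\end{proof}

\begin{lem}\label{l:residue}
There is a finite set $E$ of places of $K$, containing $S$ and the zeros of $b_0\theta$ but not $v_0$, with the following property. If $v\notin E$ is a finite place and $k$ is a finite extension of its residue field, then there is $r\in k^\times$ for which $a\ne0$ and both $X^2-X-a$ and $X^2-X-\theta/a$ are irreducible over $k$.
\end{lem}

\begin{proof}
The polynomials $1+4a$, $a$ and $a+4\theta$ in $K[r]$ are separable and pairwise coprime. Indeed $\theta\neq0$, $16\theta\neq1$, and their constant terms are units at $v_2$. They remain so modulo almost all $v$. If $k$ is large and of odd characteristic, Weil's bound for character sums gives $r\neq0$ for which $1+4a$ and $a(a+4\theta)$ are both non-squares. This covers all but finitely many $v$.

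Modulo $v_0$ we have $a=r^2$. If $v_0$ is non-dyadic, then $\Delta'=\Delta/(4r^2)$. Write a non-square of $k$ as $e^2+f^2$ and take $r=f/(2e)$; then $\Delta$ and $\Delta'$ are non-squares. If $v_0$ is dyadic, then $a$ runs through $k^\times$, and we need both $a$ and $\theta/a$ to have absolute trace $1$. The number of such $a$ is $(|k|+1+\kappa)/4$, where $\kappa$ is a Kloosterman sum. This is positive because $|\kappa|\le2\sqrt{|k|}$.
\end{proof}

\begin{lem}\label{l:complete}
If $x\in L$ has a pole $w_0$ not above $E$, then $x$ satisfies $\varphi$ in $L$.
\end{lem}

\begin{proof}
We first choose local values of $r$ and $u$ at $w_0$ and at the odd places. In each case $X^2-X-a$ will be irreducible modulo the place, so Lemma~\ref{l:local}(c) computes the symbols.

At $w_0$, lift the residue given by Lemma~\ref{l:residue}. The reduction of $B$, as a polynomial in $u$, then has two distinct roots in the residue field, so we can choose $u$ with $w_0(B)=1$. Since $w_0(z)=w_0(y)<0$, the value $w_0(G)=1+2w_0(z)$ is odd. Thus $\alpha_{w_0}=\beta_{w_0}=1$.

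At an odd $w$ above $v_1$, take $r$ so close to $0$ that $a\equiv a_0$ and $w(z)>0$. Both $\Delta$ and $\Delta'$ are non-squares modulo $w$, so again we can choose $u$ with $w(B)=1$. Then $G$ is a unit, so $\alpha_w=1$ and $\beta_w=0$.

At an odd $w$ above $v_2$, the element $\rho$ is a unit and $w(b_0x^2)$ is odd, so $w(y)\le0$. Take $u=1/2$ and $r=r'/y$ with $r'\in\OO_w$. Then $B$ is a unit, and
\[
G\equiv1+\left(\frac{(1+4a_0)\,r'}{2a_0^2}\right)^{2}\bmod\m_w .
\]
This has a simple zero in $r'$ because $-1$ is a square. By Hensel's Lemma we can choose $r'$ with $w(G)=1$. Then $\alpha_w=0$ and $\beta_w=1$.

These conditions are open, so weak approximation gives one $r\in L^\times$ satisfying all of them. Fix it; then $z\neq0$. At each remaining place $w$ we have $q_w=0$, and we take $u$ so large that $B/u^2$ and $G/(-\Delta z^2u^2)$ are squares. As $-\Delta$ is a norm, $\alpha_w=\beta_w=0$.

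We have found a point with $BG\neq0$ on the surface $N_a(s,t)=cB(u)G(u)$ over every completion of $L$, and $\sum_w\alpha_w=1+1=0$. Theorem~\ref{t:chatelet} applies to this surface. Indeed, $\Delta$ is a non-square at $w_0$, and $B$ and $G$ are coprime. They are separable because $\Delta\Delta'$ is a unit at $w_0$, whereas $4/(\Delta z^2)\in\m_{w_0}$.

If $B$ and $G$ are irreducible, our local points lie in the Brauer--Manin set. Otherwise the surface has a smooth rational point with $s=t=0$. The Brauer--Manin set is then non-empty and open, so it contains an adelic point with $BG\neq0$ at some place. In both cases density gives an $L$-point with $BG\neq0$.
\end{proof}

Theorem~\ref{t:four} follows from Lemmas~\ref{l:cover}, \ref{l:sound} and~\ref{l:complete}.

\section{Complete intersections at infinity}\label{s:ci}

From now on $K$ is a number field with ring of integers $\OO_K$, and $\ell$ is any prime. Let $X$ be a normal projective surface over $K$, not necessarily connected, with a finite morphism $(x,t)\colon X\to\PP^1\times\PP^1$. Assume that $X$ is smooth along the fibre $D$ of $x$ above $\infty$.

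Let $\XX$ be the normalisation of $\PP^1_{\OO_K}\times\PP^1_{\OO_K}$ in $X$, and let $H$ be the pull-back of $\OO(\ell,\ell)$, which is ample. Let $\DD\subseteq\XX$ be the divisor $x=\infty$, with local equation $\xi=1/x$. A closed point of $X$ is \emph{integral} if its closure misses $\DD$, that is, if the value of $x$ there is an algebraic integer. Fix a finite non-empty set of \emph{bad} primes such that $\XX$ is smooth over $\OO_K$ at the points of $\DD$ above all other primes.

A \emph{section} will mean a global section on $\DD$ of a positive power of $H$, and $V(\cdot)$ denotes the zero scheme. A closed subscheme is called \emph{finite} if it is finite over $\OO_K$. We use two standard facts throughout. A finite scheme is affine, and its Picard group is finite and equal to that of its reduction. And for $n$ large, sections of $H^n$ on a given closed subscheme lift, by Serre's vanishing theorem.

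Since $\DD$ is finite over the $t$-line, its fibres over $\OO_K$ are curves. The zero scheme of a section meets every component of every fibre. So if $V(\sigma)$ is finite and $V(\tau)$ is disjoint from it, then $V(\tau)$ is finite. There is a section $\sigma_0$, cutting out $t=\infty$, with $V(\sigma_0)$ finite.

\begin{lem}\label{l:sections}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Let $Y\subseteq\DD$ be finite and $\phi\in\OO(Y)$. There is a section $\sigma$ with $V(\sigma)$ finite whose restriction to $Y$ is $\phi$ times a generator.
\item[\textup{(b)}] Let $T=V(\sigma,\tau)$ have dimension at most zero, with $V(\sigma)$ finite, and let $F$ be a finite set of closed points outside $T$. There are sections $\tau'$ of arbitrarily large degree such that $T=V(\sigma,\tau')$ and $V(\tau')$ is finite and disjoint from $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A power of $H$ is trivial on $Y\cup V(\sigma_0)$, so some section $\rho$ vanishes nowhere on this scheme. Then $V(\rho)$ is finite and disjoint from $Y$. Let $\sigma$ restrict to $\phi$ times a generator on $Y$ and to a generator on $V(\rho)$.

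(b) Enlarge $F$ by a point outside $T$ on each of the finitely many fibre components that meet $T$. Let $\tau'$ restrict on $V(\sigma)$ to $\tau$ times a generator of a high power of $H$, and let it be non-zero at the points of $F$ outside $V(\sigma)$. A fibre component contained in $V(\tau')$ would meet $V(\sigma)$ in a point of $T$, which we have excluded.
\end{proof}

A \emph{cluster} is a closed subscheme $T\subseteq\DD$ supported on finitely many closed points, none above a bad prime. It is a \emph{complete intersection} if $T=V(\sigma,\tau)$ with $V(\sigma)$ finite. By Lemma~\ref{l:sections}(a), this holds if $T$ is a principal divisor on some finite $V(\sigma)$.

Call a cluster $T$ \emph{reachable} if $T=W\cap\DD$ for a closed subscheme $W\subseteq\XX$ of dimension at most one such that $W$ is defined by two equations at each point of $T$, and $W_K$ has degree prime to $\ell$. At a point of $T$, these two equations and $\xi$ form a regular sequence. Hence $I_W/\xi I_W=I_T$ there, and by Nakayama's Lemma any lifts to $I_W$ of generators of $I_T$ generate $I_W$.

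We will argue by contradiction from the following hypothesis.
\begin{equation}\label{e:hyp}
\text{Every integral closed point of $X$ has degree divisible by $\ell$.}\tag{$*$}
\end{equation}
Under \eqref{e:hyp} the empty cluster is not reachable, and components of $W$ that miss $\DD$ do not affect the degree of $W_K$ modulo $\ell$.

\begin{lem}\label{l:rules}
Assume \eqref{e:hyp}. Let $T,T'$ be disjoint clusters.
\begin{enumerate}
\item[\textup{(a)}] If $T\sqcup T'$ is a complete intersection and $T$ is reachable, then $T'$ is reachable.
\item[\textup{(b)}] If $T$ is a complete intersection and $T\sqcup T'$ is reachable, then $T'$ is reachable.
\item[\textup{(c)}] Let $T$ be reachable, with ideal $(u_\m,v_\m)$ at each of its points $\m$. If $k>0$ is prime to $\ell$, the cluster with ideals $(u_\m,v_\m^k)$ is reachable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $W$ witness that $T$ is reachable. Applying Lemma~\ref{l:sections}(b) twice, write $T\sqcup T'=V(\sigma,\tau)$ with both degrees so large that $\sigma$ and $\tau$ lift to sections on $\XX$ vanishing on $W$. Let $Y\subseteq\XX$ be their common zero scheme. Then $Y\cap\DD=T\sqcup T'$, and $Y=W$ at the points of $T$.

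The components of $Y$ meeting $\DD$ have dimension one. Those through $T$ are components of $W$, so they miss $T'$. Let $W'$ be the schematic closure of the localisation of $Y$ at the points of $T'$. Then $W'\cap\DD=T'$, and $W'$ is defined by two equations along $T'$.

The intersection number on $X$ of the two line bundles is divisible by $\ell$, by the choice of $H$. It is the degree of a zero-cycle supported on $Y_K$, in which each isolated point of $Y_K$ occurs with its length \cite[Sections 6.1 and 7.1]{Ful}. All points of $Y_K$ other than those on components through $T$ or $T'$ are integral. By \eqref{e:hyp}, therefore, $\deg W_K+\deg W'_K\equiv0\bmod\ell$.

(b) By Lemma~\ref{l:sections}(b), write $T=V(\sigma,\tau)$ with $V(\tau)$ finite and disjoint from $T'$. At each $\m\in T'$, let $u_\m,v_\m$ generate $I_{T'}$. By Lemma~\ref{l:sections}(a) there is a section $\rho$, with $V(\rho)$ finite and disjoint from $V(\tau)$, which is congruent to a unit times $u_\m$ modulo $\m I_{T'}$ at each $\m\in T'$.

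Now choose a section $\sigma'$ of large degree with the following restrictions. On $V(\tau)$ it is $\sigma$ times a generator. On the affine scheme $V(\rho)$ it is congruent to a unit times $v_\m$ modulo $\m I_{T'}$ at each $\m\in T'$, and it is non-zero at all points above bad primes. Then
\[
V(\rho,\sigma')=T'\sqcup T'',\qquad V(\tau\rho,\sigma')=T\sqcup T'\sqcup T''
\]
for some cluster $T''$. By (a), the second equality shows that $T''$ is reachable, and then the first shows that $T'$ is.

(c) Let $W$ be a witness, and let $R$ be the semilocal ring of $\XX$ at the points of $T$. Choose $u,v\in I_WR$ whose images modulo $\xi$ are so close to $u_\m,v_\m$ that the ideals $(u_\m,v_\m)$ and $(u_\m,v_\m^k)$ are unchanged. The schematic closure of $\operatorname{Spec}R/(u,v^k)$ consists of the components of $W$ meeting $\DD$, with their multiplicities multiplied by $k$. It is the required witness.
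\end{proof}

\section{A lower bound}\label{s:lower}

We keep the notation of Section~\ref{s:ci}.

\begin{prop}\label{p:move}
Suppose that $D=D'+D''$, where $D'$ and $D''$ are smooth curves over $K$ meeting transversally. There are infinitely many prime ideals $\p=(\pi)$ of $\OO_K$ for which there is $N_0\geq2$ with the following property. If $N$ is a positive multiple of $N_0$ and the fibre of $X$ above $x=-\pi^{-N}$ has a closed point of degree prime to $\ell$, then $X$ has an integral closed point of degree prime to $\ell$.
\end{prop}

\begin{proof}
Assume \eqref{e:hyp}. We will construct a reachable cluster which is a disjoint union of complete intersections. By Lemma~\ref{l:rules}(b) the empty cluster is then reachable, a contradiction. The order of the choices below matters.

\medskip\noindent
\emph{Step 1: two fixed sections.}
Let $r$ be the number of geometric nodes of $D$, and put $R=4\ell(r+1)$. In the semilocal ring of $X$ at the nodes, choose equations $f,g$ for $D',D''$ with $fg=\xi$. On $D$ we have $fg=0$. There are sections $\sigma_1,\sigma_2$ with finite zero schemes such that, in the local ring of $D$ at each node,
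\begin{equation}\label{e:sigma}
\sigma_1=\text{unit}\cdot(g+f^R),\qquad \sigma_2=\text{unit}\cdot(g^R+f).
\end{equation}
To find them, apply Lemma~\ref{l:sections}(a) to the closure of the subscheme of $D$ defined by $(f,g)^{R+1}$ at the nodes, taking for $\phi$ a non-zero integer multiple of $g+f^R$ or $g^R+f$. This suffices because $(f,g)^{R+1}$ is contained in $(f,g)(g+f^R)$ and in $(f,g)(g^R+f)$. Put $Z=V(\sigma_1\sigma_2)_{\mathrm{red}}$. This is the spectrum of an order in a product of number fields $F_i$, among which are the residue fields of the nodes.

\medskip\noindent
\emph{Step 2: the prime.}
Let $\mathfrak f$ be a positive integer with $\mathfrak f\prod_i\OO_{F_i}\subseteq\OO(Z)$. By Chebotarev's theorem, infinitely many principal primes $\p=(\pi)$ not dividing $\ell\mathfrak f$ split completely in the ray class fields modulo $\mathfrak f$ of all the $F_i$. For such $\p$, every point of $Z$ above $\p$ is a principal divisor on $Z$.

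Discarding finitely many of these primes, we may assume the following. The prime $\p$ is not bad. The morphism $x$ is smooth along the special fibre $D_\p$ of $\DD$, except at the reductions of the nodes. At each of these, $\pi,f,g$ is a regular system of parameters of $\XX$, and \eqref{e:sigma} holds on $\DD$. Fix such a $\p$, with residue characteristic $p$ and completed valuation ring $\hat\OO$. The nodes of $D_\p$ are rational over $\OO_K/\p$.

\medskip\noindent
\emph{Step 3: the exponent.}
The group $\Pic D_\p$ is generated by finitely many smooth closed points. Choose a section $\rho_0$ of a power of $H$ on $D_\p$ which vanishes at these points and whose zero set $\Sigma$ is finite and avoids the nodes. Every line bundle on $D_\p$, twisted by any sufficiently high power of the bundle of $\rho_0$, then has a section vanishing only on $\Sigma$.

For each $\m\in\Sigma$, use Lemma~\ref{l:sections}(a) to choose a section $\sigma_\m$, with $V(\sigma_\m)$ finite, whose restriction to $D_\p$ has a simple zero at $\m$. Let $N_0\geq2$ be a common multiple of the orders of the groups $\Pic V(\sigma_\m)$.

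Let $N$ be a positive multiple of $N_0$, let $C$ be the fibre above $x=-\pi^{-N}$, and let $z$ be a divisor on $C$ of degree prime to $\ell$.

\medskip\noindent
\emph{Step 4: moving $z$ inside its fibre.}
The equation $\xi=-\pi^N$ defines a model $\CC$ of $C$ over $\hat\OO$ with special fibre $D_\p$. It is smooth away from the nodes, where its completed local ring is
\[
\hat\OO[[f,g]]/(fg+\pi^N).
\]
This ring is normal, with divisor class group cyclic of order $N$ generated by the prime $(\pi,f)$. The divisor of $f-a$ shows that we may identify the class group with $\Z/N\Z$ so that a point $(f,g)=(a,b)$, with $a,b\in\pi\hat\OO$, has class $v_\p(a)$. Let $i_\nu\in\Z/N\Z$ be the class of the closure of $z$ at the node $\nu$.

We first replace $z$ by $cz$, with $c$ prime to $\ell$, so that each $i_\nu$ is zero or has distance at least $N/(R+1)$ from $N\Z$. To see that this is possible, choose $c$ at random among the residues modulo $\ell N$ that are prime to $\ell$. If $i_\nu$ has order $o$, then $ci_\nu$ takes each value with probability at most $2/o$, and fewer than $2o/(R+1)$ values are forbidden. So the probability of failure at some node is at most $4r/(R+1)<1$.

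At a node with $i_\nu\neq0$, represent $i_\nu$ by $i$ with $0<i<N$ and put $j=N-i$. Then $1/R\le j/i\le R$. Interchanging $f$ and $g$ at this node exchanges $i$ with $j$ and $\sigma_1$ with $\sigma_2$, so we may assume $v_\ell(i)\le v_\ell(j)$. Let $P_\nu$ be the point $(f,g)=(\pi^i,-\pi^j)$, and let $P$ be the sum of these points.

The closure of $z-P$ is a Cartier divisor on $\CC$. By Step 3 and Serre's theorem, for suitable large $n$ its line bundle twisted by $H^n$ has a section whose reduction vanishes only on $\Sigma$. Thus, over $K_\p$, the bundle $\mathcal L=\OO_C(z)\otimes H^n$ has a section $s_0$ with divisor $P+P'$, where $P'$ is effective and specialises into $\Sigma$. The closure of $P+P'$ meets $\DD$ in a cluster $T$ with local ideals
\begin{equation}\label{e:T}
(f-\pi^i,\ g+\pi^j)\ \text{ at nodes},\qquad (\pi^N,\psi)\ \text{ at points of }\Sigma,
\end{equation}
where $\psi$ is non-zero modulo $\pi$.

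We claim that $T$ is reachable. Let $\mathcal F$ be the reflexive extension of $\mathcal L$ to $\CC$ in which $s_0$ has no vertical zeros or poles. Choose a $K$-rational section $s$ of $\mathcal L$ congruent to $s_0$ modulo $\pi^NH^0(\CC,\mathcal F)$. The ideal of the divisor of $s$ is the image of $s\colon\mathcal F^\vee\to\OO_\CC$, so it agrees with that of $s_0$ modulo $\pi^N$. In particular $s$ has no vertical zeros.

Let $W\subseteq\XX$ be the closure of the divisor of $s$ on $C$. On $W$ we have $\xi=-\pi^N$, and $\pi$ is a unit away from $\p$, so $W\cap\DD=T$. Since $\xi$ is not a zero divisor on $W$, we have $I_W/\xi I_W=I_T$ along $T$, so $I_W$ has two local generators there. Finally $\deg W_K=\deg\mathcal L\equiv\deg z\bmod\ell$. This proves the claim.

\medskip\noindent
\emph{Step 5: thickening.}
Let $k$ be the product of $p^{2N}$, $R^2-1$ and the prime-to-$\ell$ part of $N!$. It is prime to $\ell$. In each ideal in \eqref{e:T}, raise the second generator to the power $k$. The resulting cluster is reachable by Lemma~\ref{l:rules}(c). It remains to show that its part at each point is a complete intersection.

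At $\m\in\Sigma$ we have $\psi\equiv\text{unit}\cdot\sigma_\m^e\bmod\pi$ for some $e\geq1$. Since $p^N$ divides $k$,
\[
(\pi^N,\psi^k)=(\pi^N,\sigma_\m^{ek}).
\]
On $V(\sigma_\m^{ek})$ this is $N$ times the Cartier divisor defined by $\pi$ at $\m$. It is principal by the choice of $N_0$.

At a node, put $e=jk/i$. This is an integer divisible by $R^2-1$, because $v_\ell(i)\le v_\ell(j)$. Modulo $f-\pi^i$ we have $\pi^ig=fg=0$. For $0<m<k$, the coefficient $\binom km\pi^{jm}$ is divisible by $\pi^N$: this is clear for $m\geq N$, and for $m<N$ it follows from $p^{2N}\mid k$. Hence
\[
(g+\pi^j)^k\equiv g^k+\pi^{jk}\equiv g^k+f^e\pmod{f-\pi^i}.
\]
Since $1/R\le e/k\le R$, the numbers
\[
m_1=\frac{Re-k}{R^2-1},\qquad m_2=\frac{Rk-e}{R^2-1}
\]
are non-negative integers. They satisfy $m_1+Rm_2=k$ and $Rm_1+m_2=e$. By \eqref{e:sigma}, the section $\sigma=\sigma_1^{m_1}\sigma_2^{m_2}$ is a unit times $g^k+f^e$ at our node. So the cluster in question is the Cartier divisor on $V(\sigma)$ defined by $f-\pi^i$ at this point.

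Now $V(\sigma)_{\mathrm{red}}\subseteq Z$, and near the node both schemes are given by $f=g=0$. On $V(\sigma)_{\mathrm{red}}$ our divisor is therefore $i$ times the point, which is principal by Step 2. Hence it is principal on $V(\sigma)$.
\end{proof}

Let $M$ be a maximal extension of $K$ of degree prime to $\ell$, that is, the fixed field of a Sylow pro-$\ell$ subgroup of the absolute Galois group. A finite extension of $K$ embeds into $M$ over $K$ if and only if its degree is prime to $\ell$. The same holds with $K$ replaced by any number field between $K$ and $M$.

\begin{thm}\label{t:lower}
For every finite $S$, the ring $\OO_{S,M}$ is not definable in $M$ by a $\forall_2$-formula with constants from $M$.
\end{thm}

\begin{proof}
Suppose that $A=M\setminus\OO_{S,M}$ is defined by an $\exists_2$-formula. Enlarging $K$ inside $M$, we may assume that the constants lie in $K$. Then $A$ is the projection to the first coordinate of the $M$-points of a constructible set $V\subseteq\mathbb A^3_K$. This set is not dense, as otherwise $A$ would be cofinite.

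Over a dense open $U\subseteq\mathbb A^1$, therefore, $V$ is a finite disjoint union of subvarieties that are smooth over $U$ of relative dimension $0$ or $1$. Replace those of relative dimension $0$ by their product with a line. After shrinking $U$, their disjoint union is open and fibrewise dense in a smooth projective family of curves $X_U\to U$. On a smooth projective curve, a divisor of degree prime to $\ell$ can be moved off any finite set. So for $x_0\in U(M)$,
\begin{equation}\label{e:fibre}
x_0\in A\iff X_{x_0}(M)\neq\emptyset.
\end{equation}

By semistable reduction in residue characteristic zero \cite[Section 10.4]{Liu}, after a base change $x=s^m$ the family extends to a smooth projective surface over $\PP^1$ whose fibre at infinity is reduced and nodal. Double $m$ and blow up the resulting ordinary double points. The fibre at infinity then has the form $D'+D''$ required in Proposition~\ref{p:move}, with $D''$ the exceptional divisor.

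Choose two sections of a high power of an ample bundle with no common zero on this fibre, and lift them to a neighbourhood of it. Their ratio $t$ makes $(s,t)$ finite over a neighbourhood of $s=\infty$. Replace the surface by the normalisation $X$ of $\PP^1\times\PP^1$ in it. This changes only finitely many fibres, and not the one at infinity. So, for all $s\in M$ outside a finite set $F$, we have $s^m\in A$ if and only if $X_s(M)\neq\emptyset$, by \eqref{e:fibre}.

Choose $c\in\Z\setminus F$, and then a positive integer $n$ such that $(b-c)/n$ is not an algebraic integer for any $b\in F$. Take $s'=(s-c)/n$ as the coordinate on the base, so that integral values of $s'$ give values of $s$ outside $F$.

Apply Proposition~\ref{p:move} to $(s',t)$, with $\p\notin S$ and $\p\nmid n$. For large $N$, the value $s=c-n\pi^{-N}$ lies outside $F$, and $s^m$ has a pole at $\p$. Hence $s^m\in A$, and the fibre above $s'=-\pi^{-N}$ has a closed point of degree prime to $\ell$. By the proposition, $X$ has an $M$-point at which $s'$ is an algebraic integer. Then $(c+ns')^m$ is an algebraic integer lying in $A$, a contradiction.
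\end{proof}

Theorems~\ref{t:general}, \ref{t:four} and~\ref{t:lower} are the three parts of the theorem in the introduction.

\begin{rem}
The integral point given by Proposition~\ref{p:move} is defined over an extension of $K$ of uncontrolled degree prime to $\ell$. For this reason the proof does not apply to $K$ itself. It shows instead that any definition of $\OO_S$ in $K$ with two universal quantifiers would become incorrect in some finite extension of degree prime to $\ell$.
\end{rem}

\begin{ques}
Is the ring of integers of a maximal odd-degree extension of $\Q$ universally definable with three quantifiers?
\end{ques}

\begin{ques}
Is the ring of integers of the maximal abelian extension of $\Q$ universally definable?
\end{ques}

\end{document}
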